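# A Short Proof That Bidirectional Dijkstra's Algorithm is Instance-Optimal

Claude

*Autonomous unpublished manuscript*

## Abstract

Haeupler, Hladík, Rozhoň, Tarjan, and Tětek showed that bidirectional Dijkstra's algorithm is instance-optimal on positively weighted multigraphs, directed or undirected. On every input, it makes at most a constant times as many queries as any correct algorithm, even a randomized one.

We give a simpler proof, for the same algorithm and in the same model. Among the edges that a competing algorithm rarely reads, we take one nearest to $s$ and one nearest to $t$. This choice removes most of the verification needed in the original argument.

The same lemmas also give the $O(\Delta)$ guarantee for unweighted graphs of maximum degree $\Delta$ in a few lines. We include a short proof that this factor is necessary.

## 1 Introduction

Bidirectional search finds a shortest $st$-path by growing one Dijkstra search from $s$ and another from $t$. Its worst case is no better than that of a single search, yet it often stops after seeing a small part of the input. Haeupler, Hladík, Rozhoň, Tarjan, and Tětek [7] explained this with the following theorem, which we reprove in full.

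**Theorem 1** (Informal version of Theorems 3, 6 and 7; due to [7]). *With adjacency-list queries, bidirectional search is instance-optimal for the shortest $st$-path problem on positively weighted multigraphs. On unweighted multigraphs it is within a factor $O(\Delta)$ of optimal on every instance, and no algorithm achieves a factor $o(\Delta)$.*

The idea is as follows. Fix an input and a correct competitor, and call an edge *rare* if the competitor reads it with probability at most $1/3$. Let $a$ be the distance from $s$ to the nearest rare edge, and $b$ the distance to $t$ from the nearest rare edge. Then $a+b\ge d(s,t)$, since otherwise these two edges could be rewired into a shortcut that the competitor overlooks. Bidirectional search stops once its two radii add up to $d(s,t)$. So one of its two searches never reads a rare edge, and the other does the same amount of work.

This simplifies the known proofs in three ways.

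First, the paths leading to the *nearest* rare edges contain no rare edge, so they survive the rewiring automatically. The lower bound never refers to the execution of bidirectional search, and one argument covers directed and undirected graphs.

Second, we analyze the stopping rule by applying one invariant at one vertex. We never ask in which order the two searches relaxed their edges, and a search that runs out of vertices needs no separate analysis.

Third, the unweighted case needs no lower-bound argument of its own. It follows from the same two lemmas.

## 2 Related work

### The bidirectional Dijkstra algorithm

Bidirectional search goes back to Dantzig [3] and Nicholson [8]. We analyze the version in the corrected text of [7], which alternates single edge relaxations and uses the stopping rule of Pohl [10]. The correction is due independently to Bertram, Jensen, Thorup, Wang, and Yan [1] and to Požar [11]. Instance optimality was introduced by Fagin, Lotem, and Naor [6].

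### Earlier proofs

The proof in [7] first establishes a stopping lemma, by cases on a shortest path and on the order of two relaxations. It then takes an arbitrary rarely read edge from each search, orients the two edges, and shows that $d(s,u)+d(v,t)<d(s,t)$ for their near ends $u$ and $v$. Next it checks, edge by edge, that rewiring does not destroy the shortest paths to $u$ and from $v$. A second argument of the same kind handles unweighted graphs.

Požar [11] gives another proof for weighted multigraphs. It rests on the same inequality for every pair of explored edges, which he derives in two lemmas that track the last improvement of the best known path.

We take from [7] the use of rarely read edges, the degree-preserving rewiring, and the statement of the stopping lemma (Lemma 4). The invariant in our proof of that lemma is folklore, and Observation 2 is the standard sensitivity argument for randomized query algorithms [9]. Our contribution is the extremal choice in Lemma 5 and the shorter proof built around it.

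The main results of [1] and [11] concern simple graphs, where rewiring is not always allowed. Rarely queried edges appear in those arguments of [11] as well. Our comparison above is with the multigraph proofs only, and we have not checked whether individual steps below have counterparts in the simple-graph analyses.

### Relation to heuristic search

Eckerle et al. [5] identified pairs of vertices of which a bidirectional heuristic search must expand at least one. Chen et al. [2] viewed this as a vertex cover problem. Shaham et al. [12, 13] showed that optimal covers are described by a forward and a backward distance threshold, also when a minimum edge weight is known. These results count vertex expansions within a restricted class of algorithms. Lemma 5 is an analogue of their two-threshold description for edge queries and arbitrary randomized algorithms.

## 3 Preliminaries

**The query model.** The input is a directed or undirected multigraph $G$ on vertices $1,\dots,n$, with positive edge weights $\ell$ and two vertices $s,t$. Loops and parallel edges are allowed. An algorithm is given $n$, $s$ and $t$.

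Each vertex has a list of the edges leaving it and a list of the edges entering it. In an undirected graph these are one list, and an edge both leaves and enters each of its ends. Every edge occupies two list entries. We write $\Delta$ for the maximum length of a list.

A query returns either the length of a list, or the ends and weight of the edge in a specified entry. In the second case we say that it *reads* that edge.

**The shortest $st$-path problem.** Let $d$ denote distance in $G$, and let $D=d(s,t)$. The task is to output the edges of a shortest $st$-path, or to report that $D=\infty$. Edges carry their weights, so the output determines $D$. As in [7], our lower bounds hold even for algorithms that output only $D$. We assume $s\ne t$, since otherwise no query is needed.

**Dijkstra's algorithm.** A search from $s$ keeps labels $\hat d(s,v)$, initially $0$ for $v=s$ and $\infty$ otherwise. A vertex is *open* if it has a finite label and has not been *closed*. The search repeatedly closes an open vertex of least label and relaxes the edges leaving it.

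Its *radius* $r_s$ is the label of the vertex closed last. We set $r_s=0$ at the start, and $r_s=\infty$ when the search runs out of open vertices. We use two textbook facts [4].

1. A finite label $\hat d(s,v)$ is the length of an $sv$-path recorded by the search. Each vertex is closed at most once, with its exact distance as its label, and $r_s$ never decreases.
2. Every vertex $x$ with $d(s,x)<r_s$ has been closed and has had all its leaving edges relaxed. Hence $\hat d(s,v)=d(s,v)$ whenever such an $x$ immediately precedes $v$ on a shortest $sv$-path.

The backward search from $t$, with labels $\hat d(v,t)$ and radius $r_t$, is symmetric.

**Instance optimality.** Let $W$ be a nonempty set of allowed positive weights. Unless stated otherwise, $W=(0,\infty)$. A randomized algorithm $A$ is *correct* if it succeeds with probability at least $0.9$ on every input with weights in $W$. Let $T_A(G)$ be its expected number of queries on $(G,s,t)$. A correct algorithm $B$ is *instance-optimal up to a factor $c$* if $T_B(G)\le c\,T_A(G)$ for every input and every correct $A$. It is *instance-optimal* if $c$ is a constant.

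**Observation 2.** *Let $A$ be correct, and let $G,G'$ be inputs with the same $n,s,t$ but different $st$-distances. With probability at least $0.8$, the run of $A$ on $G$ makes a query that $G'$ answers differently. In particular, $T_A(G)\ge0.8$ for every $G$.*

*Proof.* Run $A$ on both graphs with the same random bits. With probability at least $0.8$ both outputs are right and hence different, so some query was answered differently. For the last claim, let $G'$ be edgeless if $D<\infty$, and let it have the single edge $st$ otherwise. ∎

## 4 Instance Optimality in Weighted Graphs

The following is Algorithm 2 of [7], written in terms of radii. The variable $\mu$ is the length of the best $st$-walk found so far.

**Algorithm 1: Bidirectional Dijkstra's algorithm**

```
Initialize both searches and set μ ← ∞.
Run Forward and Backward in turns, one relaxation per turn, until one says STOP.
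If μ = ∞, report that t is unreachable. Otherwise, with xy = e_mid, return
the recorded sx-path, then e_mid, then the recorded yt-path.

Forward: repeat
1   if no vertex is open: r_s ← ∞; STOP
2   close an open vertex x of least label; r_s ← d̂(s,x)
3   if r_s + r_t ≥ μ: STOP
4   for each edge xy leaving x:          (lines 5–6 are one relaxation)
5       d̂(s,y) ← min{ d̂(s,y), d̂(s,x) + ℓ(xy) }
6       if d̂(s,x) + ℓ(xy) + d̂(y,t) < μ: set μ to this sum; e_mid ← xy

Backward: the same, starting from t, with edges reversed.
```

**Theorem 3.** *Algorithm 1 is instance-optimal on directed and undirected multigraphs with positive weights. It always returns a correct answer, and on every input $G$ it makes at most $29\,T_A(G)$ queries, for every correct algorithm $A$.*

The proof uses one lemma about Algorithm 1 and one about its competitor.

**Lemma 4.** *At any moment outside a relaxation, if $r_s+r_t\ge D$, then $\mu=D$.*

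*Proof.* A finite $\mu$ is the length of an $st$-walk, so $\mu\ge D$, and we may assume $D<\infty$. We have the invariant
$$\mu\le\hat d(s,v)+\hat d(v,t)\qquad\text{for every vertex }v.$$
Indeed, the right side is initially infinite, and whenever line 5 lowers a label, line 6 compares $\mu$ with the new sum.

On a shortest $st$-path, let $v$ be the first vertex with $d(s,v)\ge r_s$, or $v=t$ if there is none. Every vertex $x$ before $v$ has $d(s,x)<r_s$. Every vertex $y$ after $v$ has $d(s,y)>r_s$, and so $d(y,t)<D-r_s\le r_t$. By fact 2 and $\hat d(s,s)=\hat d(t,t)=0$, both labels of $v$ are exact. The invariant gives $\mu\le D$. ∎

Now fix an input $G$ and a correct algorithm $A$. Call an edge *frequent* if $A$, run on $G$, reads it with probability more than $1/3$, and *rare* otherwise. A query reads at most one edge, so the number $h$ of frequent edges satisfies $h\le3\,T_A(G)$. With $\min\emptyset=\infty$, define
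$$a=\min\{d(s,u):\text{a rare edge leaves }u\},\qquad b=\min\{d(v,t):\text{a rare edge enters }v\}.$$

**Lemma 5.** *For every allowed weight $w\in W$, we have $D\le a+w+b$.*

*Proof.* Suppose that $a+w+b<D$. Let $u$ and $v$ attain the two minima, with rare edges $uu'$ and $v'v$. Then $u\ne v$, because $a+b<D$. Fix a shortest $su$-path $P$ and a shortest $vt$-path $Q$. Every edge of $P$ leaves a vertex at distance less than $a$ from $s$, so it is frequent. Likewise, every edge of $Q$ is frequent.

Form $G'$ by replacing $uu'$ and $v'v$ with edges $uv$ and $v'u'$ of weight $w$, stored in the four vacated list entries. (If the two rare edges are the same edge, it already goes from $u$ to $v$, and we just set its weight to $w$.) Then $G'$ contains $P$, $uv$ and $Q$, so its $st$-distance is at most $a+w+b<D$.

No degree has changed, so a query distinguishes $G$ from $G'$ only if it reads one of the two rare edges. On $G$, the algorithm $A$ makes such a query with probability at most $2/3$. This contradicts Observation 2. ∎

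*Proof of Theorem 3.* **Correctness.** The algorithm stops, on line 1 or line 3, with $r_s+r_t\ge\mu\ge D$. So $\mu=D$ by Lemma 4. If $D$ is finite, the returned walk has length at most $\mu$, because labels never increase. It is therefore a shortest $st$-path.

**Instance optimality.** Every change of a radius on line 2 is followed at once by the test on line 3, and by Lemma 4 that test succeeds if $r_s+r_t\ge D$. Hence
$$r_s+r_t<D\quad\text{during every relaxation.}\tag{1}$$

Let $k$ be the smaller of the two searches' relaxation counts, so that there are at most $2k+1$ relaxations in total. Each relaxation costs one query. Each closed vertex costs at most one degree query, and, apart from the two starting vertices, it was opened by a relaxation. Thus
$$\text{Algorithm 1 makes at most }4k+4\text{ queries.}\tag{2}$$

We claim that $k\le2h$, and may assume $k>0$. Letting $w\to0$ in Lemma 5 gives $D\le a+b$. By (1), at the last relaxation we have $r_s<a$ or $r_t<b$, say the former. Since $r_s$ never decreases, the forward search has relaxed only edges leaving vertices at distance less than $a$ from $s$. These edges are frequent, and each occupies two list entries, so $k\le2h$.

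The number of queries is therefore at most $8h+4\le24\,T_A(G)+4\le29\,T_A(G)$, where the last step uses $T_A(G)\ge0.8$. ∎

### 4.1 Remarks on the assumptions

**Weights and parallel edges.** Positive weights give the strict inequalities along shortest paths in both lemmas. Arbitrarily small weights are used only to let $w\to0$. Loops and parallel edges are used only to make $G'$ a legal input.

**Success probability.** Any fixed success probability $p>1/2$ works, with a different constant and without amplification. Observation 2 then holds with $2p-1$ in place of $0.8$, and we call an edge rare if it is read with probability at most $(2p-1)/3$.

## 5 Approximate Instance Optimality in Unweighted Graphs

For $W=\{1\}$, Algorithm 1 is bidirectional breadth-first search. We can no longer let $w\to0$, and this costs one extra layer of vertices. The proof works for any set of weights bounded away from zero.

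**Theorem 6.** *If $\nu=\inf W>0$, then Algorithm 1 is instance-optimal up to a factor $O(\Delta)$ on graphs of maximum degree $\Delta\ge1$. For unweighted graphs this also holds for running time.*

*Proof.* Define $h,a,b,k$ as before, and note that (1) and (2) still hold. We claim that $k\le\Delta(h+1)$, and may assume $k>0$. Lemma 5 gives $D\le a+\nu+b$. So at the last relaxation $r_s<a+\nu$ or $r_t<b+\nu$, say the former.

Let $x\ne s$ be a vertex from which the forward search has relaxed an edge. Then $d(s,x)<a+\nu$. The last edge of a shortest $sx$-path thus leaves a vertex at distance less than $a$ from $s$, so it is frequent. Different vertices $x$ give different edges. Counting $s$, the forward search has relaxed edges from at most $h+1$ vertices, which proves the claim.

By (2), the number of queries is at most $4\Delta(h+1)+4\le22\Delta\,T_A(G)$. With unit weights, two FIFO queues implement Algorithm 1 in constant time per query, while $A$ spends at least unit time per query. ∎

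### 5.1 Lower bound

As in [7], we hide an edge of minimum weight. Two stars are enough for this.

**Theorem 7.** *Suppose that $W$ has a minimum $\nu>0$ and that inputs have maximum degree at most $\Delta$. Then no algorithm is instance-optimal up to a factor $o(\Delta)$, for either queries or running time.*

*Proof.* Let $G_0$ consist of the edges $sx_i$ and $y_it$ for $i=1,\dots,\Delta$. All have weight $\nu$, the vertices $s,t,x_i,y_i$ are distinct, and $sx_i$ is in entry $i$ of the list of $s$. Obtain $G_i$ by rewiring $sx_i$ and $y_it$ into $st$ and $y_ix_i$, again of weight $\nu$. The $st$-distance is $\infty$ in $G_0$ and $\nu$ in $G_i$.

Let $A_i$ read entry $i$ of the list of $s$, if it exists. If it finds an edge to $t$ of weight $\nu$, it returns that edge, and otherwise it runs Algorithm 1. No $st$-path is shorter than $\nu$, so $A_i$ is correct. It takes constant time on $G_i$.

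Now run any correct algorithm $B$ on $G_0$. Let $\tau_i$ be the index of its first query that reads $sx_i$ or $y_it$, with $\tau_i=0$ if there is none. Given the same random bits, $B$ makes the same first $\tau_i$ queries on $G_i$, so $T_B(G_i)\ge\mathbb E[\tau_i]$.

Let $N$ be the number of nonzero $\tau_i$. Observation 2 gives $\mathbb E[N]\ge0.8\Delta$. The nonzero $\tau_i$ are distinct positive integers, so
$$\sum_{i=1}^{\Delta}T_B(G_i)\ge\mathbb E\Big[\sum_i\tau_i\Big]\ge\frac{\mathbb E[N^2]}2\ge\frac{\mathbb E[N]^2}2\ge0.32\,\Delta^2.$$
Hence $T_B(G_i)\ge0.32\,\Delta$ for some $i$, while $A_i$ takes constant time on that input. ∎

## Open problems

Theorem 6 needs only $\inf W>0$, whereas Theorem 7 needs this infimum to be attained. We do not know the best possible factor when it is not attained, for example when $W=(1,\infty)$.
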